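\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\numberwithin{equation}{section}

\title{Connective Morava $K$-theory splits off a Thom spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At every prime and every height, we show that the universal $k(n)$-oriented Thom spectrum is a wedge of suspensions of $k(n)$ and its Postnikov sections, with $k(n)$ as the bottom summand. At the prime $2$ it follows that every connective Morava $K$-homology class is represented by a closed smooth manifold.
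\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. The unit $1-p$ of the $p$-local sphere defines a stable spherical fibration $\mu$ over $S^1$, which is the M\"obius band when $p=2$. Extend its classifying map to a double loop map. This produces a fibration $\td{\mu}$ over $\Omega^2S^3$, again a virtual vector bundle when $p = 2$. The next result is due to Mahowald for $p=2$ \cite{Mahowald} and to Hopkins for odd $p$ (see \cite[Thm.~4.18]{MNN} and \cite{HahnWilson}).

\begin{thm}[Mahowald, Hopkins]\label{thm:HM}
The Thom spectrum of $\td{\mu}$ is $H\FF_p$.
\end{thm}

This explains Thom's theorem that $MO$ is a wedge of suspensions of $H\FF_2$, and hence that every mod $2$ homology class is carried by a closed manifold \cite{Thom}. Its integral variant explains Wall's splitting of $MSO_{(2)}$ \cite{Wall}. At height one, $ko$ splits off spin bordism $2$-locally \cite{ABP}. At height two, $tmf$ is conjectured to split off string bordism (see \cite{Devalapurkar}). We will prove a splitting theorem of this type at all heights.

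Let $k(n)$ be connective Morava $K$-theory, so that $k(n)_* = \FF_p[v_n]$. Let $B_{k(n)}$ be the classifying space for $k(n)$-oriented stable real vector bundles if $p=2$, and for $k(n)$-oriented stable $p$-local spherical fibrations if $p$ is odd. Write $M_{k(n)}$ for its Thom spectrum.

\begin{thm}\label{thm:main}
For every prime $p$ and every $n \ge 1$, the Thom class
$$ M_{k(n)} \rightarrow k(n) $$
has a section. Moreover, $M_{k(n)}$ is a wedge of suspensions of $k(n)$ and of the spectra $k(n)/v_n^s$, $s \ge 1$.
\end{thm}

(The same statement for $k(\infty) = H\FF_2$ is Thom's theorem, and for $k(0) = H\ZZ_{(2)}$ it is Wall's.) The usual geometric model for $k(n)$ uses manifolds with singularities \cite{Baas}. At the prime $2$, no singularities are needed to represent its homology classes.

\begin{cor}\label{cor:Steenrod}
Let $p = 2$, let $n \ge 1$, and let $Z$ be a space.
\begin{enumerate}
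\item Every element of $k(n)_d(Z)$ has the form $f_*[N]$, where $N$ is a closed smooth $k(n)$-oriented $d$-manifold and $f: N \to Z$ is continuous.
\item A closed smooth $k(n)$-oriented manifold is a $k(n)$-oriented boundary if and only if its fundamental class maps to zero in $k(n)_*(B_{k(n)})$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:HM} says that an $E_2$-ring in which $p$ vanishes is an $H\FF_p$-module. Our proof of Theorem~\ref{thm:main} replaces the integer $p$ with an equivariant degree. For an elementary abelian $p$-group $V$, let
$$ \theta_V \in \pi_0^V S $$
be the class with degree $p$ on $V$-fixed points and degree $0$ on the fixed points of all proper subgroups. It determines a stable cohomotopy class of $BV$, and this class equals $p$ when $V$ is trivial. Put $I_n = (p, v_1, \ldots, v_{n-1})$.

\begin{thm}\label{thm:recognition}
Let $n \ge 1$, let $V = (\ZZ/p)^{n+1}$, and let $R$ be a $p$-local $E_1$-ring. The following are equivalent.
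\begin{enumerate}
\item The unit of $R$ extends over $MU/I_n$, and $\theta_V$ maps to zero in $R^0(BV)$.
\item The unit of $R$ extends over $k(n)$.
\item The underlying spectrum of every $R$-module admits a $k(n)$-module structure.
\end{enumerate}
\end{thm}

We do not prove that $k(n)$ is itself a Thom spectrum, and we do not settle the conjecture about $tmf$. At odd primes, Theorem~\ref{thm:main} becomes false if $k(1)$ is replaced by $BP\langle 1 \rangle$ (Proposition~\ref{prop:fail}).

\subsection*{Earlier work}

Rudyak showed that $ko$ and $ku$ are not Thom spectra \cite{Rudyak}. Later approaches to higher heights replace the sphere by a larger ring. Assuming two conjectures, Devalapurkar builds $k(n)$, $BP\langle n \rangle$ and $ko$ as Thom spectra over the rings $y(n)$, $T(n)$ and $S/\!/\nu$ \cite{Devalapurkar}. Cranford builds $ku$ as a Thom spectrum over $MU$ \cite{Cranford}. Our Thom spectra are over the sphere. For $p=2$ and $n=1$, the section in Theorem~\ref{thm:main} can be extracted from the spin$^c$ version of \cite{ABP}.

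Behrens and Wilson gave the $C_2$-equivariant form of Theorem~\ref{thm:HM} \cite{BehrensWilson}, and relations in the Burnside ring are central to its extension to cyclic $p$-groups \cite{HahnWilson}. Clausen, Mathew, Naumann and Noel use induction from the proper subgroups of $(\ZZ/p)^{n+1}$ to bound the heights of $E_\infty$-rings \cite[\S 6]{CMNN}. The use of the regular representation of $V$ to make Milnor primitives act freely goes back to Mitchell \cite{Mitchell}. Proposition~\ref{prop:divisible} is modeled on Lazard's method of normalizing a formal group law by adjoining roots.

\subsection*{Conventions}

All spectra are $p$-local. A \emph{ring} is an $E_1$-ring, and an $MU$-algebra is an $E_1$-algebra in $MU$-modules. A map between spectra under $S$ is \emph{unital} if it commutes up to homotopy with the maps from $S$. No multiplicativity is implied, and ``the unit of $R$ extends over $X$'' means that there is a unital map $X \to R$. Bundles have virtual dimension $0$. We write $H$ for $H\FF_p$, $\mathcal{A}$ for the Steenrod algebra, and $Q_j$ for the Milnor primitive of degree $2p^j-1$. We omit $\Sigma^\infty$ from the notation.

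\section{Chromatic preliminaries}

\subsection*{Quotients of $MU$}

Quillen's splitting gives a multiplicative map $BP \to MU$ and an isomorphism
$$ MU_* = \ZZ_{(p)}[v_1, v_2, \ldots][z_m : m \ne p^i-1]. $$
Here the $v_i$ are the Hazewinkel generators and the $z_m$ generate the kernel of $MU_* \to BP_*$. Set $v_0 = p$. The $MU$-modules
$$ MU/I_n = MU/(v_0, \ldots, v_{n-1}), \qquad k(j) = MU/(v_i, z_m : i \ne j) $$
admit $MU$-algebra structures \cite[\S 3]{Angeltveit}, which we fix. The periodic theory $K(j)$ has connective cover $k(j)$.

We need the following standard facts (see \cite{JohnsonWilson}, \cite[Ch.~4]{Ravenel}). There is a cofiber sequence
\begin{equation}\label{eq:kj}
\Sigma^{\abs{v_j}} k(j) \xrightarrow{v_j} k(j) \xrightarrow{\varepsilon} H \xrightarrow{\partial} \Sigma^{\abs{v_j}+1} k(j)
\end{equation}
in which $\varepsilon \partial$ is a nonzero multiple of $Q_j$, and $H^*k(j) = \mathcal{A}/\mathcal{A}Q_j$. The spectrum $MU/I_n$ is a wedge of suspensions of $P(n)$, and its bottom cohomology class generates a copy of
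\begin{equation}\label{eq:Pn}
\mathcal{A}/\mathcal{A}(Q_n, Q_{n+1}, \ldots).
\end{equation}
Each $v_i$ has zero Hurewicz image in $H_*MU$.

\subsection*{The right unit}

The ring $k(n)_*MU$ is a quotient of $MU_*MU$, so it is commutative. It is free over $\FF_p[v_n]$, and
$$ (k(n)_*MU)/v_n = H_*MU = \FF_p[t_1, t_2, \ldots][z_m]. $$
Here the $t_i$ come from $BP_*BP$, and $z_m$ stands for $\eta_R(z_m)$. With $I = (p, v_1, v_2, \ldots)$, the formula \cite[Thm.~4.3.1]{Ravenel} gives
$$ \eta_R(v_j) \equiv \sum_{i=1}^{j} v_i t_{j-i}^{p^i} \mod (p) + I^2 $$
in $BP_*BP$, where $t_0 = 1$. Therefore in $k(n)_*MU$ we have
\begin{equation}\label{eq:etaR}
\eta_R(v_j) =
\begin{cases}
0 & j < n, \\
v_n & j = n, \\
v_n w_j & j > n,
\end{cases}
\qquad \text{where } w_j \equiv t_{j-n}^{p^n} \mod v_n.
\end{equation}

\subsection*{Retracts of modules}

\begin{lem}\label{lem:retract}
If a spectrum $X$ is a retract of a $k(n)$-module, then $X$ admits a $k(n)$-module structure. If $X$ is also bounded below, then it is a wedge of suspensions of $k(n)$ and of the spectra $k(n)/v_n^s$.
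\end{lem}

\begin{proof}
Let $W$ be a $k(n)$-module. By (\ref{eq:etaR}), the two images of $v_n$ in $\pi_*(k(n) \wedge k(n))$ agree. Hence the Hurewicz map $\pi_*W \to k(n)_*W$ is $v_n$-linear, where $v_n$ acts on the target through $k(n)$. An arbitrary map of spectra $e: W \to W$ factors as
$$ W \rightarrow k(n) \wedge W \xrightarrow{1 \wedge e} k(n) \wedge W \rightarrow W, $$
so $e_*$ is $v_n$-linear as well.

Suppose $X$ is a retract of $W$, with idempotent $e$. Then $\pi_*X$ maps isomorphically to the $k(n)_*$-submodule $P = \operatorname{im}(e_*)$. Since $k(n)_*$ has global dimension one, every graded $k(n)_*$-module is the homotopy of a $k(n)$-module, and every homomorphism between the homotopy of two $k(n)$-modules is realized by a module map. Choose a module map $W \to W'$ realizing $e_*: \pi_*W \to P$. The composite $X \to W \to W'$ is an equivalence.

A bounded below graded $\FF_p[v_n]$-module is a direct sum of cyclic modules \cite{Webb}. In that case $W'$ can be chosen to be a wedge of the stated form.
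\end{proof}

\subsection*{A divisibility criterion}

\begin{prop}\label{prop:divisible}
Let $R$ be an $MU$-algebra. Suppose that in $\pi_*R$ the elements $v_0, \ldots, v_{n-1}$ vanish, and that for each $j > n$ there is an element $x_j$ with $v_j = v_n x_j$. Then there is a unital map $k(n) \to R$.
\end{prop}

\begin{proof}
We construct an $MU$-module $L$ which maps to every such $R$, and then split $L$ off $k(n) \wedge MU$.

For $j < n$, let $L_j = MU/v_j$, and let $L_n = MU$. For $j > n$, let $F_j$ be the free $MU$-module with $\pi_*F_j = MU_*[y_j]$, where $\abs{y_j} = \abs{v_j} - \abs{v_n}$. Let $L_j$ be the cofiber of the self-map of $F_j$ which realizes multiplication by $v_j - v_n y_j$. Each $L_j$ has a unit $MU \to L_j$, and we use these to form
$$ L = \operatorname*{hocolim}_m \; L_0 \wedge_{MU} \cdots \wedge_{MU} L_m. $$
The sequence
$$ v_0, \ldots, v_{n-1}, \; v_{n+1} - v_ny_{n+1}, \; v_{n+2} - v_n y_{n+2}, \ldots $$
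is regular in $MU_*[y_{n+1}, y_{n+2}, \ldots]$. Induction on $m$ therefore identifies $\pi_*L$ with the $MU_*$-algebra
$$ \Lambda = \FF_p[v_n][y_j : j > n][z_m], $$
in which $v_j$ acts as $v_ny_j$ for $j > n$.

For $j \le n$ there is a unital $MU$-module map $L_j \to R$. For $j > n$, define $F_j \to R$ by $y_j^a \mapsto x_j^a$. It kills $(v_j - v_ny_j)y_j^a$ for all $a$, so it extends over $L_j$. Multiplying these maps in order gives maps $L_0 \wedge_{MU} \cdots \wedge_{MU} L_m \to R$ which are compatible up to homotopy. We obtain a unital $MU$-module map
\begin{equation}\label{eq:LR}
L \rightarrow R, \qquad y_{n+1}^{a_1} y_{n+2}^{a_2} \cdots \mapsto x_{n+1}^{a_1} x_{n+2}^{a_2} \cdots.
\end{equation}

Now give $k(n) \wedge MU$ the $MU$-algebra structure coming from its right factor. By (\ref{eq:etaR}) it satisfies the hypotheses of the proposition, with $x_j = w_j$. The resulting map $L \to k(n) \wedge MU$ induces a ring homomorphism $\Lambda \to k(n)_*MU$. Modulo $v_n$ this is
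$$ \FF_p[y_j][z_m] \rightarrow \FF_p[t_i][z_m], \qquad y_j \mapsto t_{j-n}^{p^n}, $$
whose target is free over its source on the monomials $t^e = t_1^{e_1}t_2^{e_2}\cdots$ with all $e_i < p^n$. The element $v_n$ has positive degree and is a nonzerodivisor in both $\Lambda$ and $k(n)_*MU$, and these rings are nonnegatively graded. So the same monomials form a $\Lambda$-basis of $k(n)_*MU$. Multiplication by them gives an equivalence
$$ \bigvee_e \Sigma^{\abs{t^e}} L \xrightarrow{\simeq} k(n) \wedge MU. $$
Projection to the summand with $e = 0$ is unital. Together with (\ref{eq:LR}), it yields the required map
\[ k(n) \rightarrow k(n) \wedge MU \rightarrow L \rightarrow R. \qedhere \]
\end{proof}

\section{The class $\theta_V$}

Throughout this section, $V$ is an elementary abelian $p$-group of rank $r \ge 1$.

\subsection*{The Burnside ring}

We identify $\pi_0^VS$ with the Burnside ring of $V$. An element is determined by its marks, which are its degrees on the fixed points of the subgroups of $V$. Writing $c(W)$ for the codimension of a subgroup $W$, we have
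\begin{equation}\label{eq:theta}
\theta_V = \sum_{W \le V} (-1)^{c(W)} p^{(c(W)-1)(c(W)-2)/2}\,[V/W].
\end{equation}
Indeed, the mark of $[V/W]$ at $K$ is $p^{c(W)}$ if $K \le W$, and is zero otherwise. The mark of the right side at $K$ is thus
$$ p \sum_{K \le W \le V} (-1)^{c(W)} p^{\binom{c(W)}{2}}. $$
The summands are the values of the M\"obius function of the lattice of subspaces, so this is $p$ if $K = V$ and $0$ otherwise. Note that (\ref{eq:theta}) begins
$$ \theta_V = p - \sum_{c(W) = 1} [V/W] + \cdots. $$

The ring homomorphism $\pi_0^VS \to \pi^0(BV)$ sends $[V/W]$ to the transfer of $1$ along $BW \to BV$. We use it to define a cofiber sequence
$$ BV_+ \xrightarrow{\theta_V} S \rightarrow C_V \xrightarrow{\delta} \Sigma BV_+. $$
For a ring $R$, the class $\theta_V$ vanishes in $R^0(BV)$ exactly when there is a unital map $C_V \to R$.

\subsection*{Spherical fibrations}

\begin{lem}\label{lem:Thom}
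The spectrum $C_V$ is the Thom spectrum of a stable spherical fibration $\mu_V$ over $\Sigma (BV_+)$. When $p = 2$, this fibration comes from a virtual real vector bundle.
\end{lem}

\begin{proof}
The underlying degree of $1 - \theta_V$ is $1$, so this class defines a map $BV \to GL_1S$. Let $\mu_V$ be classified by the adjoint map $\Sigma(BV_+) \to BGL_1S$. The space $\Sigma(BV_+)$ is the homotopy coequalizer of two maps from $BV$ to a point. The Thom spectrum is therefore the homotopy coequalizer of $1$ and $1-\theta_V$, which is $C_V$.

Let $p = 2$, and let $\rho$ be the real regular representation of $V$. The map $-1: S^\rho \to S^\rho$ has degree $(-1)^{\abs{V/K}}$ on $K$-fixed points, so its class in $\pi_0^VS$ is $1 - \theta_V$. Hence $\mu_V$ comes from the virtual bundle over
$$ \Sigma(BV_+) = (S^1 \times BV)/({*} \times BV) $$
obtained by tensoring the reduced M\"obius bundle with $\rho$.
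\end{proof}

\subsection*{Heights below the rank}

\begin{lem}\label{lem:vanish}
If $1 \le m < r$, then $\theta_V$ maps to zero in $k(m)^0(BV)$.
\end{lem}

\begin{proof}
Let $E$ be Morava $E$-theory of height $m$. The module $E^*(BV)$ is free over $E^*$, so by \cite[Thm.~C]{HKR} its elements are detected by their generalized characters, which are functions of homomorphisms $\alpha: \ZZ_p^m \to V$. By the transfer formula \cite[Thm.~D]{HKR}, the character of $[V/W]$ at $\alpha$ is the number of points of $V/W$ fixed by the image of $\alpha$. This image is a proper subgroup because $m < r$. Thus $\theta_V$ vanishes in $E^0(BV)$.

The quotient of $E$ by its maximal ideal is a wedge of suspensions of $K(m)$, so there is a unital map $E \to K(m)$. Hence $\theta_V$ vanishes in $K(m)^0(BV)$. This group equals $k(m)^0(BV)$, since $BV_+$ is connective.
\end{proof}

\subsection*{The remaining heights}

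Let $u \in H^0C_V$ be the unital class.

\begin{lem}\label{lem:Qj}
If $j \ge r$, then $Q_j u \ne 0$.
\end{lem}

\begin{proof}
For each hyperplane $W$ of $V$, choose a complex character with kernel $W$, and let $x_W$ be its Euler class. In $MU^0(BV)$, the class $[V/W]$ equals the power series $[p](x)/x$ evaluated at $x_W$ \cite[\S 4]{Quillen}. Its image in $k(j)^0(BV)$ is therefore $v_j$ times a class which reduces to $x_W^{p^j-1}$ in $H^*BV$. If $c(W) \ge 2$, then $[V/W]$ is a product of $c(W)$ classes of this kind, so it is divisible by $v_j^2$. It follows from (\ref{eq:theta}) that $\theta_V = v_j \theta'$ in $k(j)^0(BV)$, where
$$ \varepsilon(\theta') = -\sum_{c(W) = 1} x_W^{p^j-1} = \sum_{a \in \FF_p^r} (a_1x_1 + \cdots + a_rx_r)^{p^j-1}. $$
Here $x_1, \ldots, x_r$ are the Euler classes of a basis of characters, and they generate a polynomial subalgebra of $H^*BV$. The second equality holds because each hyperplane is the kernel of $p-1$ characters, all of which contribute the same term.

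This polynomial is not zero. Consider the monomial $x_1^{m_1} \cdots x_r^{m_r}$ with
$$ m_i = (p-1)p^{i-1} \quad (i < r), \qquad m_r = p^j - p^{r-1}. $$
The $m_i$ sum to $p^j - 1$, and their nonzero base $p$ digits occupy disjoint positions. So their multinomial coefficient is $1$ mod $p$. Since $j \ge r$, each $m_i$ is a positive multiple of $p-1$, and so $\sum_{a \in \FF_p} a^{m_i} = -1$. The monomial therefore has coefficient $(-1)^r$.

Finally, the equation $\theta_V = v_j\theta'$ gives a map of cofiber sequences
$$
\xymatrix{
BV_+ \ar[r]^{\theta_V} \ar[d]_{\theta'} & S \ar[r] \ar[d] & C_V \ar[r]^-{\delta} \ar[d]^{u} & \Sigma BV_+ \ar[d]^{\Sigma\theta'} \\
\Sigma^{\abs{v_j}}k(j) \ar[r]_-{v_j} & k(j) \ar[r]_{\varepsilon} & H \ar[r]_-{\partial} & \Sigma^{\abs{v_j}+1}k(j)
}
$$
By (\ref{eq:kj}), $Q_ju$ is a nonzero multiple of $\delta^*\varepsilon(\theta')$. The map $\delta^*$ is injective in this degree.
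\end{proof}

\section{Cohomology of the free ring on $C_V$}

From now on $V$ has rank $n+1$. Let $T_V$ be the free ring on the unital spectrum $C_V$. Equivalently, $T_V$ is the Thom spectrum of the loop map
$$ \Omega\Sigma^2(BV_+) \rightarrow BGL_1S $$
extending $\mu_V$ (see \cite[Thm.~IX.7.1]{LMS}, \cite[Thm.~4.10]{ACB}). In particular it is connective and of finite type, and $H^0T_V = \FF_p$.

\begin{thm}\label{thm:EM}
The spectrum $MU/I_{n+1} \wedge T_V$ is a wedge of suspensions of $H$.
\end{thm}

\begin{proof}
Call this ring $R$. Its cohomology is a connected coalgebra in $\mathcal{A}$-modules. The bottom class is $U = u_1 \otimes u_2$, where $u_1$ and $u_2$ are the unital classes of the two factors. We claim that the coalgebra map
$$ \mathcal{A} \rightarrow H^*R, \qquad \phi \mapsto \phi U $$
is injective. It is enough to check this on primitives. These are spanned by the $Q_j$ together with, for odd $p$, the Milnor basis elements dual to the $\xi_j$. No two of them have the same degree. For a primitive $\phi$ we have
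$$ \phi U = \phi u_1 \otimes u_2 + u_1 \otimes \phi u_2, $$
which is nonzero as soon as one of $\phi u_1$ and $\phi u_2$ is nonzero. By (\ref{eq:Pn}), $\phi u_1 \ne 0$ unless $\phi = Q_j$ with $j \ge n+1$. In that case $\phi u_2 \ne 0$ by Lemma~\ref{lem:Qj}, as one sees by restricting along $C_V \to T_V$. This proves the claim.

By the Milnor--Moore theorem \cite[Thm.~4.4]{MilnorMoore}, $H^*R$ is a free $\mathcal{A}$-module. A basis defines a map from $R$ to a wedge of suspensions of $H$ which is an isomorphism in mod $p$ homology. Both spectra are connective, with homotopy groups killed by $p$, so the map is an equivalence.
\end{proof}

\begin{cor}\label{cor:unital}
There is a unital map $k(n) \to MU/I_n \wedge T_V$.
\end{cor}

\begin{proof}
The elements $v_0, \ldots, v_{n-1}$ vanish in the homotopy of the $MU$-algebra $MU/I_n \wedge T_V$. Let $j > n$. By Theorem~\ref{thm:EM}, the mod $p$ Hurewicz map of $MU/I_{n+1} \wedge T_V$ is injective, so $v_j$ vanishes in $(MU/I_{n+1})_*T_V$. The exact sequence
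$$ (MU/I_n)_*T_V \xrightarrow{v_n} (MU/I_n)_*T_V \rightarrow (MU/I_{n+1})_*T_V $$
shows that $v_j$ is divisible by $v_n$ in $(MU/I_n)_*T_V$. Apply Proposition~\ref{prop:divisible}.
\end{proof}

\section{The splitting theorem}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
Assume (1). The vanishing of $\theta_V$ gives a unital map $C_V \to R$, and hence a ring map $T_V \to R$. Corollary~\ref{cor:unital} now provides a unital map
$$ k(n) \rightarrow MU/I_n \wedge T_V \rightarrow R \wedge R \rightarrow R, $$
which proves (2). Conversely, the unit of $k(n)$ extends over $MU/I_n$, and $\theta_V$ vanishes in $k(n)^0(BV)$ by Lemma~\ref{lem:vanish}. So (2) implies (1).

Assume (2), and let $X$ be an $R$-module. The composite
$$ X \rightarrow k(n) \wedge X \rightarrow R \wedge X \rightarrow X $$
is the identity, so (3) follows from Lemma~\ref{lem:retract}. Conversely, a $k(n)$-module structure on $R$ gives a unital map $k(n) \to k(n) \wedge R \to R$.
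\end{proof}

We next make the definition of $M_{k(n)}$ precise. A point of $B_{k(n)}$ is a pair $(\xi, u)$. Here $\xi$ is a point of $BO$ if $p=2$ and of $BGL_1S$ if $p$ is odd, and $u: S^\xi \to k(n)$ is a map which is nonzero on $\pi_0$. Since $k(n)$ is a ring, the slice category $\Sp_{/k(n)}$ is monoidal \cite[\S 2.2.2]{HA}. This makes $B_{k(n)}$ an $E_1$-space over $BO$ or $BGL_1S$. Consequently $M_{k(n)}$ is a connective ring, and it has a tautological unital map to $k(n)$.

Suppose $\xi$ is a fibration over a connected space $X$, and is a virtual vector bundle if $p = 2$. A unital map $X^\xi \to k(n)$ lifts the classifying map of $\xi$ to $B_{k(n)}$, and therefore produces a unital map
\begin{equation}\label{eq:lift}
X^\xi \rightarrow M_{k(n)}.
\end{equation}

\begin{prop}\label{prop:In}
The unit of $M_{k(n)}$ extends over $MU/I_n$.
\end{prop}

\begin{proof}
Let $Y$ be the $(2p^n-2)$-skeleton of a CW structure on $\Omega^2S^3$, and let $D = Y^{\td{\mu}}$. By Theorem~\ref{thm:HM}, there is a unital map $D \to H$ whose cofiber has cells only in dimensions at least $2p^n-1$. Thus $MU_dD \to MU_dH$ is injective for $d < 2p^n-2$. Every $v_i$ maps to zero in $MU_*H$. So for $i < n$, the element $v_i$ annihilates the bottom class of $MU_*D$, and there is a unital $MU$-module map $MU/v_i \to MU \wedge D$. Smashing these over $MU$ gives a unital map
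$$ MU/I_n \rightarrow MU \wedge D^{\wedge n}. $$

The cells of $D$ have dimension at most $2p^n-2$, so $k(n)^{2p^n-1}(D) = 0$. By (\ref{eq:kj}), the map $D \to H$ lifts to a unital map $D \to k(n)$. We also have the unit $MU \to k(n)$. By (\ref{eq:lift}), both $D$ and $MU$ map unitally to $M_{k(n)}$. Multiplying, we get a unital map $MU \wedge D^{\wedge n} \to M_{k(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:vanish} there is a unital map $C_V \to k(n)$. By Lemma~\ref{lem:Thom} and (\ref{eq:lift}), there is then a unital map $C_V \to M_{k(n)}$. Hence $\theta_V$ vanishes in $M_{k(n)}^0(BV)$. Together with Proposition~\ref{prop:In}, this verifies condition (1) of Theorem~\ref{thm:recognition} for $R = M_{k(n)}$.

We conclude that $M_{k(n)}$ is a $k(n)$-module, so it has the stated wedge decomposition by Lemma~\ref{lem:retract}. We also obtain a unital map $k(n) \to M_{k(n)}$. Its composite with the Thom class is a unital self-map of $k(n)$. Since $H^*k(n)$ is a cyclic $\mathcal{A}$-module of finite type, this self-map is an isomorphism in cohomology, and hence an equivalence. So the Thom class has a section.
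\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Steenrod}]
The M\"obius bundle over $S^1$ is $k(n)$-orientable, so $2 = 0$ in $\pi_0$ of the unlocalized Thom spectrum of $B_{k(n)}$. That spectrum is therefore already $2$-local. By the Pontryagin--Thom theorem, $(M_{k(n)})_d(Z)$ is the bordism group of closed smooth $k(n)$-oriented $d$-manifolds mapping to $Z$. The Thom class sends $f: N \to Z$ to $f_*[N]$, so the section gives (1). Since $M_{k(n)}$ is a $k(n)$-module, the Hurewicz map
$$ \pi_*M_{k(n)} \rightarrow k(n)_*M_{k(n)} \cong k(n)_*B_{k(n)} $$
is injective, which gives (2).
\end{proof}

\begin{rmk}
The proof also exhibits $k(n)$ as the bottom summand of the explicit Thom spectrum $MU \wedge D^{\wedge n} \wedge T_V$, whose base is
$$ BU \times Y^{n} \times \Omega\Sigma^2(BV_+). $$
\end{rmk}

\subsection*{The integral question}

We end by explaining why the theorem is stated for $k(n)$. The obstruction below is the first exotic characteristic class, as in Peterson's calculations in PL bordism \cite{Peterson}.

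\begin{prop}\label{prop:fail}
Let $p$ be odd, and let $\xi$ be a stable $p$-local spherical fibration over a connected space $X$. Then no unital map $X^\xi \to BP\langle 1 \rangle$ has a section.
\end{prop}

\begin{proof}
Such a map makes $\xi$ orientable for $ko$. By Sullivan's splitting \cite[Chs.~V and VIII]{May}, $\xi$ is then the sum of a fibration classified by a map to $BSO_{(p)}$ and a fibration orientable for the connective image of $J$ spectrum $j$. So there is a unital map $X^\xi \to BP \wedge j$. A section would give a unital map
$$ g: BP\langle 1 \rangle \rightarrow BP \wedge j. $$

In degrees at most $2p^2-1$, the homotopy of $j/S$ consists of a copy of $\ZZ/p$ in degree $2p^2-2p-1$ and another in degree $2p^2-4$. These correspond to $\beta_1$ and $\alpha_1\beta_1$ \cite[Ch.~4]{Ravenel}. Let $e \in H^{2p^2-2p-1}j$ be the class determined by the first. The Steenrod algebra is zero in degree $3$, and is spanned by $Q_0Q_1$ in degree $2p$. So $H^{2p^2-1}j$ is spanned by $Q_0Q_1e$.

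The $Q_i$ act trivially on $H^*BP$. It follows that $Q_2$ of the bottom class of $H^*(BP \wedge j)$ is a multiple of $Q_0Q_1(1 \otimes e)$. But $g^*(1 \otimes e) = 0$, because $H^*BP\langle 1 \rangle = \mathcal{A}/\mathcal{A}(Q_0, Q_1)$ vanishes in odd degrees below $2p^2-1$. Hence $Q_2$ is zero in $\mathcal{A}/\mathcal{A}(Q_0,Q_1)$, a contradiction.
\end{proof}

At the prime $2$, the spectrum $BP\langle 1 \rangle$ does split off spin$^c$ bordism. We do not know whether every $2$-primary $BP\langle n \rangle$ splits off the Thom spectrum of a vector bundle.

\end{document}
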